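\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\def\BB{{\mathbb B}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\G{\Gamma}
\def\ssm{\smallsetminus}
\def\bs{\backslash}
\def\mmu{\boldsymbol{\mu}}
\def\eps{\varepsilon}
\def\Dcal{{\mathcal D}}
\def\Ecal{{\mathcal E}}
\def\Mcal{{\mathcal M}}
\def\Scal{{\mathfrak S}}
\def\hyp{{\mathcal H}}
\def\ram{{\mathrm{rm}}}
\def\sg{{\mathrm{sg}}}
\newcommand\Mod{\operatorname{Mod}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\PSp{\operatorname{PSp}}
\newcommand\Un{\operatorname{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

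\title[Trigonal genus 4 curves]{An elementary route to the ball quotient of trigonal genus 4 curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a simpler proof of Looijenga's theorem that the moduli space of genus 4 curves with a $g^1_3$ is the complement of a divisor in a cover of degree $\frac12(3^{10}-1)$ of the 9-dimensional Deligne-Mostow ball quotient, and that its natural divisors are totally geodesic.

We write a triple cover of the line as a vector over $\FF_3$. One short lemma about such vectors then yields the monodromy group, the components of the confluence divisor, and the points of the ball quotient at which branch points have collided.
\end{abstract}
\maketitle

\section*{Introduction}
Eduard Looijenga showed in \cite{Loo} that the moduli space $\Mcal_4(g^1_3)$ of genus four curves with a pencil of degree three is the complement of a divisor in a finite cover of the ball quotient that Deligne and Mostow attach to twelve points on a line. The cover is defined by a line in the reduction modulo $\sqrt{-3}$ of an Eisenstein lattice. The hyperelliptic locus, the locus of total ramification and the thetanull locus become totally geodesic. A different ball quotient for genus four had been obtained by Kond\=o \cite{kondo} from K3 surfaces.

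The purpose of this note is to prove Looijenga's result more simply. It consists of Theorems \ref{thm:level}, \ref{thm:iso} and \ref{thm:theta} below, which correspond to Theorems 2.7, 2.4 and 2.10 of \cite{Loo}. We view $\Scal_3$ as the affine group of $\FF_3$. The bijection between level structures and triple covers is then immediate, and the questions about monodromy, both global and local, all reduce to Lemma \ref{lemma:key}, a short induction. We thereby avoid the construction of systems of arcs, the presentation of the Deligne-Mostow group and the theorem of A'Campo that are used in \cite{Loo}. Collisions of branch points are discussed there only at the generic points of the confluence divisor. Here we treat all of them, by comparing two lists. For the thetanull locus one explicit formula takes the place of elliptic surfaces and modular curves. Apart from textbook material, we rely only on the Deligne-Mostow theory recalled in Section \ref{sect:DM} and on the smoothness of the moduli stack of pencils.

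Several of the ideas are borrowed. Our vectors are Fox's colorings \cite{fox2}. The symplectic nature of the monodromy of triple covers goes back to Cohen \cite{cohen} (see also \cite{EEHS}, and \cite{jackson} for covers of a disk), and we deduce its surjectivity from transitivity as Allcock and Hall do \cite[Lemma 4]{AH}. Lemma \ref{lemma:key} is the version for a disk of the degree three case of Clebsch's connectedness theorem \cite{clebsch}. The description of the points of a normal branched cover is Fox's \cite{fox1}; a general theory of covers with colliding branch points is due to Deopurkar \cite{deo}. The map to an elliptic curve in our last proof is that of Heckman and Looijenga \cite{HL}, written in terms of the ``cube plus square'' form of the discriminant (see Vakil \cite{vakil}), and the norm of the resulting vector is computed as in \cite{Loo}.

\section{The ball quotient of twelve points on a line}\label{sect:DM}
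Nothing in this section is new. We collect what we need from \cite{DM,mostow,thurston,allcock,HL}, mostly in the notation of \cite{Loo}.

\subsection*{The Eisenstein lattice}
Put $\tau=e^{\pi\sqrt{-1}/3}$, $\Ecal=\ZZ[\tau]$ and $\theta=\sqrt{-3}$. Let $S$ be an oriented $2$-sphere and $D\subset S$ a set of twelve points. Let $\Sigma\to S$ be the $\mmu_6$-cover branched along $D$ that is modeled on $y^6=F(t)$, where $F$ has twelve simple zeros and $\tau$ acts by $y\mapsto\tau^{-1}y$. The primitive subgroup
\[
L:=\ker(\tau^2-\tau+1)\subset H^1(\Sigma;\ZZ)
\]
is a free $\Ecal$-module of rank $10$. The cup product gives it a hermitian form $h$ of signature $(1,9)$, with $h(a,a)=-\frac12\,a\cdot\tau a$. The mapping class group $\Mod(S,D)$ acts on $L$ up to $\mmu_6$, and its image $\G$ in $\Un(L)/\mmu_6$ is an arithmetic group.

An \emph{arc} is an embedded interval $\delta\subset S$ that meets $D$ precisely in its end points. The group $\Mod(S,D)$ is transitive on isotopy classes of arcs. The half twist $T_\delta$ acts on $L$ as a complex reflection of order three in a vector $a_\delta$ with $h(a_\delta,a_\delta)=-3$, and disjoint arcs have perpendicular vectors. Choose an embedded circle through $D$, and let $\delta_1,\dots,\delta_{12}$ be the consecutive arcs into which $D$ divides it. Then $a_{\delta_1},\dots,a_{\delta_{10}}$ is a basis of $L$ and $h(a_{\delta_i},a_{\delta_{i+1}})\in\mmu_6\theta$. In particular $h$ has values in $\theta\Ecal$, and $h(a,a)\in3\ZZ$ for all $a\in L$.

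\subsection*{Reduction modulo $\theta$}
We have $\Ecal/\theta\Ecal=\FF_3$, with $\tau\mapsto-1$. So $\theta^{-1}h$ induces an alternating form $\langle\ ,\ \rangle$ on
\[
V:=L/\theta L\cong\FF_3^{10}.
\]
It is nondegenerate, as its matrix on the above basis has determinant $1$. The group $\G$ acts on $\PP(V)$ through $\PSp(V)$, and $T_\delta$ acts as a transvection $v\mapsto v\pm\langle v,\alpha_\delta\rangle\alpha_\delta$, where $\alpha_\delta\neq0$ is the image of $a_\delta$.

\subsection*{The period map}
Let $\BB$ be the ball of positive lines in $\CC\otimes_\Ecal L$, the $\tau$-eigenspace in $H^1(\Sigma;\CC)$. For $\G'\subset\G$ of finite index, $\BB_{\G'}:=\G'\bs\BB$ is a normal quasi-projective variety. A vector $a\in L$ of negative norm defines a \emph{hyperball} $\BB\cap a^\perp$. Its image in $\BB_{\G'}$ is an irreducible totally geodesic divisor, whose normalization is an $8$-dimensional ball quotient. The hyperball of $a_\delta$ is called the \emph{mirror} of $\delta$.

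Let $U$ be the space of effective divisors of degree $12$ on $\PP^1$ with multiplicities at most $5$, and $U^\circ\subset U$ the set of reduced ones. A \emph{marking} of $E\in U^\circ$ is an orientation preserving homeomorphism $(S,D)\cong(\PP^1,E)$. It identifies $\Sigma$ with the curve $y^6=F(t)$, where $F$ is an equation of $E$. The class of $dt/y$ then spans a positive line, the \emph{Hodge point}.

\begin{theorem}[Deligne-Mostow \cite{DM,mostow}, see also \cite{thurston}]\label{thm:DM}
The Hodge point defines a map that extends to an isomorphism $\PGL_2\bs U\cong\BB_\G$, under which the nonreduced divisors make up the image of the mirrors. If a marked divisor degenerates by the shrinking of an arc $\delta$, then its Hodge point tends to a point of the mirror of $\delta$.
\end{theorem}

\section{Pencils of degree three in genus four}

\subsection*{Triple covers as vectors}
Let $R(S,D)$ be the set of isomorphism classes of connected triple covers of $S$ that are simply branched over each point of $D$ and unramified elsewhere. Our circle gives standard generators $c_1,\dots,c_{12}$ of $\pi_1(S\ssm D)$, with $c_1\cdots c_{12}=1$ and with $c_i,c_{i+1}$ encircling the ends of $\delta_i$. Label the sheets of a cover by $\FF_3$. The permutations of $\FF_3$ are its affine maps, and $c_i$ acts as a reflection $s\mapsto x_i-s$. A product of $n$ such reflections is
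\begin{equation}\label{eq:product}
s\mapsto\sigma(x)+(-1)^ns,\qquad\text{where }\sigma(x):=x_1-x_2+\dots\pm x_n.
\end{equation}
So a cover is given by a vector $x\in\FF_3^{12}$ with $\sigma(x)=0$, and it is connected if and only if $x$ is nonconstant. Relabeling the sheets replaces $x$ by $\pm x$ plus a constant vector. Hence
\begin{equation}\label{eq:R}
R(S,D)=\PP\big(\ker\sigma/\text{constants}\big)\cong\PP^9(\FF_3).
\end{equation}
The half twist in $\delta_i$, taken in the appropriate sense, replaces $(c_i,c_{i+1})$ by $(c_{i+1},c_{i+1}^{-1}c_ic_{i+1})$. With $e_1,e_2,\dots$ the standard basis, it therefore acts by
\[
T_i(x)=x+(x_{i+1}-x_i)(e_i+e_{i+1}).
\]
This formula makes sense on $\FF_3^n$ for $i<n$. The maps $T_i$ preserve $\sigma$ and fix the constant vectors.

\begin{lemma}\label{lemma:key}
For $n\ge2$, the group generated by $T_1,\dots,T_{n-1}$ is transitive on the nonconstant vectors in $\FF_3^n$ with a given value of $\sigma$.
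\end{lemma}
\begin{proof}
For $n=2$ this is clear. For $n=3$, add a constant vector to make $\sigma=0$. On that plane $(x_1,x_3)$ are coordinates, and $T_1,T_2$ send them to $(x_1+x_3,x_3)$ and $(x_1,x_3-x_1)$. These maps generate $\SL_2(\FF_3)$.

Let $n\ge4$. After applying $T_{n-1}$ if necessary, $(x_1,\dots,x_{n-1})$ is nonconstant. By induction we can then arrange that $x_1=0$ and $x_2\notin\{0,x_n\}$, the entry $x_3$ serving to keep $\sigma$ fixed. Now $(x_2,\dots,x_n)$ is nonconstant, and we conclude by applying the induction hypothesis to it.
\end{proof}

\subsection*{Triple covers as level structures}
Multiplication by $\theta$ identifies $V$ with $\theta L/3L\subset H^1(\Sigma;\FF_3)$. So a line $\ell\subset V$ defines a connected unramified cyclic triple cover $\Sigma_\ell\to\Sigma$, and is determined by it.

\begin{theorem}\label{thm:level}
The $\mmu_6$-action lifts to $\Sigma_\ell$, uniquely up to conjugation by a covering transformation, and $\ell\mapsto r_\ell:=\mmu_6\bs\Sigma_\ell$ is a $\Mod(S,D)$-equivariant bijection $\PP(V)\to R(S,D)$. The group $\G$ acts on these sets with image $\PSp(V)$. In particular the stabilizer $\G_\ell$ of $\ell$ has index $\frac12(3^{10}-1)$.
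\end{theorem}
\begin{proof}
Let $\Pi$ be the quotient of $\pi_1(S\ssm D)$ by the relations $c_i^6=1$. The cover $\Sigma\to S$ gives a map $\Pi\to\mmu_6$ that has kernel $\pi_1(\Sigma)$ and sends every $c_i$ to the same generator. So $\Pi=\pi_1(\Sigma)\rtimes\langle c_1\rangle$. A generator $v$ of $\ell$ is a surjection $\pi_1(\Sigma)\to\FF_3$, and $v(c_1gc_1^{-1})=-v(g)$ because $\tau=-1$ on $V$. We can therefore let $\Pi$ act on $\FF_3$ by
\[
g(s)=s+v(g)\quad(g\in\pi_1(\Sigma)),\qquad c_1(s)=-s.
\]
This action is transitive, and each $c_i\in\pi_1(\Sigma)c_1$ acts as a reflection. So it defines an element of $R(S,D)$. As the stabilizer of $0$ is $\ker v\rtimes\langle c_1\rangle$, this element is the quotient of $\Sigma_\ell$ by a lift of $\mmu_6$. The three lifts of $\tau$ are conjugate, since they invert the covering group $\FF_3$.

The pull-back of $r_\ell$ to $\Sigma$ is $\Sigma_\ell$. So $\ell\mapsto r_\ell$ is injective, and hence bijective by \eqref{eq:R}. Its inverse is given by pull-back and is therefore equivariant. By Lemma \ref{lemma:key}, $\G$ is now transitive on $\PP(V)$. Its image thus contains all transvections, and these generate $\PSp(V)$.
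\end{proof}

\subsection*{The three types of mirror}
We say that an arc $\delta$ has, relative to $\ell$ (or to $r_\ell$), \emph{type} $\hyp$ if $\alpha_\delta\in\ell$, \emph{type} $\sg$ if $\alpha_\delta\in\ell^\perp\ssm\ell$, and \emph{type} $\ram$ if $\alpha_\delta\notin\ell^\perp$. This depends only on the mirror of $\delta$.

\begin{proposition}\label{prop:types}
Let $x$ represent $r_\ell$. Then $\delta_i$ has type $\ram$ if $x_i\ne x_{i+1}$. If $x_i=x_{i+1}$, it has type $\hyp$ when the other ten entries are all equal, and type $\sg$ otherwise.

The mirrors of each type form a single $\G_\ell$-orbit. So the image of the mirrors in $\BB_{\G_\ell}$ has three irreducible components $\Dcal_\hyp$, $\Dcal_\sg$, $\Dcal_\ram$.
\end{proposition}
\begin{proof}
The half twist in $\delta_i$ fixes $\ell$ if and only if $\alpha_{\delta_i}\perp\ell$, and it fixes the class of $x$ if and only if $x_i=x_{i+1}$. By Theorem \ref{thm:level} these conditions are equivalent. Since $\alpha_{\delta_1}$ is perpendicular to itself and to $\alpha_{\delta_3},\dots,\alpha_{\delta_{11}}$, the line it spans corresponds to the unique class with $x_1=x_2$ and $x_3=\dots=x_{12}$. By cyclic symmetry this proves the first assertion.

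For the second we show that $\Mod(S,D)$ is transitive on the pairs $(\delta,\ell)$ of a given type. We may take $\delta=\delta_1$. For type $\hyp$ this determines $\ell$. For types $\ram$ and $\sg$, normalize $(x_1,x_2)$ to $(0,1)$ and $(0,0)$ respectively. Then $(x_3,\dots,x_{12})$ has $\sigma=1$, respectively $\sigma=0$, and is nonconstant in both cases. Now apply Lemma \ref{lemma:key} to $T_3,\dots,T_{11}$, which fix $\delta_1$.
\end{proof}

\subsection*{Pencils and their shadows}
We write $\Mcal_4(g^1_3)$ for the coarse moduli space of pairs $(X,P)$, where $X$ is a smooth projective curve of genus $4$ and $P$ is a pencil of degree $3$ on $X$, possibly with a base point. Let $M$ be the coarse moduli space of \emph{framed} pairs, those equipped with an isomorphism $P\cong\PP^1$. So $\Mcal_4(g^1_3)=\PGL_2\bs M$. By a theorem of Arbarello and Cornalba, the stack of curves of genus $g\ge2$ with a $g^1_d$ is smooth of dimension $2g+2d-5$ for $2\le d\le g+1$ \cite[Ch.~XXI, \S6]{ACG}. Hence $M$ is normal of pure dimension $12$.

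The incidence curve $\{(z,t)\in X\times P: z\in t\}$ of a framed pair is finite and flat of degree $3$ over $\PP^1$, and the same holds in families. So its discriminant divisor $E$ depends algebraically on the pair. Let $Z$ be the unramified triple cover of $\PP^1\ssm E$ that it defines, taken up to isomorphism. We call $(E,Z)$ the \emph{shadow} of the pair.

\begin{lemma}\label{lemma:pencils}
A point of $M$ is determined by its shadow. The shadows that occur are the pairs $(E,Z)$ with $\deg E=12$ of the following two kinds.
\begin{itemize}
\item[(I)] $E$ has multiplicities $\le2$ and $Z$ is connected, with local monodromy a transposition at the simple points of $E$ and a $3$-cycle at the double points.
\item[(II)] $E=W+2p$ with $W$ reduced (we allow $p\in W$), and $Z$ is the disjoint union of a trivial sheet and the double cover branched along $W$.
\end{itemize}
\end{lemma}
\begin{proof}
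By Riemann's existence theorem and the Riemann-Hurwitz formula, the pencils without base point correspond bijectively to the pairs of kind (I).

If $P$ has a base point $z_0$, then $X$ is hyperelliptic, $P=z_0+g^1_2$, and the incidence curve is $X\cup(\{z_0\}\times\PP^1)$. Where its components meet it has a local equation $u(u-t)=0$, or $u(u^2-t)=0$ if $z_0$ is a Weierstrass point, and the discriminant is $t^2$ or $4t^3$. So the shadow is of kind (II), with $W$ the branch divisor of the $g^1_2$ and $p$ the image of $z_0$. Conversely, any $(W,p)$ determines $X$, and determines $z_0$ up to the hyperelliptic involution.
\end{proof}

\subsection*{The points of the ball quotient}
Fix $\ell$. Let $\tilde U^\circ\to U^\circ$ be the Hurwitz cover, the unramified cover whose fiber over $E$ is $R(\PP^1,E)$, and let $\tilde U\to U$ be the normalization of $U$ in it. Given a point of $\tilde U^\circ$, choose a marking under which it becomes $r_\ell$ and take the $\G_\ell$-orbit of the Hodge point. Over a general point of $\PGL_2\bs U=\BB_\G$ this is the bijection $R(S,D)\cong\G/\G_\ell$ of Theorem \ref{thm:level}. It therefore extends to an isomorphism
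\begin{equation}\label{eq:hurwitz}
\PGL_2\bs\tilde U\cong\BB_{\G_\ell},
\end{equation}
both sides being normal and finite over $\BB_\G$.

We describe the fiber of $\tilde U$ over $E=\sum m_jp_j$. Choose small disjoint disks $\Delta_j\ni p_j$. The divisors that have degree $m_j$ in each $\Delta_j$ form a neighborhood $N$ of $E$, and $\pi_1(N\cap U^\circ)$ is the product of the braid groups of the disks. By normality, the points of $\tilde U$ over $E$ correspond to the connected components of the preimage of $N\cap U^\circ$. Take $S=\PP^1$ and $D\in N\cap U^\circ$, and let our circle meet each disk in an interval. A vector $x$ is then divided into consecutive \emph{blocks} of lengths $m_j$, and
\begin{quote}
a point $q\in\tilde U$ over $E$ is an orbit in $R(S,D)$ of the group generated by the $T_i$ with $i$ and $i+1$ in the same block.
\end{quote}
The covers in this orbit all agree outside the disks, and so define an unramified triple cover $Z$ of $\PP^1\ssm E$. Its monodromy around $p_j$ is given by \eqref{eq:product} applied to the $j$th block. We call $(E,Z)$ the \emph{shadow} of $q$.

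The general points of the divisor $\tilde U\ssm\tilde U^\circ$ near $q$ are obtained from the covers in the orbit by shrinking an arc in one of the disks. So by Theorem \ref{thm:DM}, for each of the three types $*$,
\begin{quote}
$q$ lies over $\Dcal_*$ if and only if some arc in the disks has type $*$ relative to a cover in the orbit.
\end{quote}
As the braid group of a disk is transitive on its arcs, we may take this arc to be some $\delta_i$.

\begin{lemma}\label{lemma:points}
If $q\in\tilde U$ does not lie over $\Dcal_\sg$, then its shadow is of kind {\rm(I)} or {\rm(II)}. Conversely, a point $q$ with such a shadow is determined by it and does not lie over $\Dcal_\sg$. It lies over $\Dcal_\hyp$ precisely in case {\rm(II)}, and over $\Dcal_\ram$ precisely when $E$ has a double point in case {\rm(I)} or a triple point in case {\rm(II)}.
\end{lemma}
\begin{proof}
Suppose that $q$ lies over neither $\Dcal_\sg$ nor $\Dcal_\hyp$. Then adjacent entries in a block are distinct, for every $x$ in the orbit. But if $x_i\ne x_{i+1}$, a power of $T_i$ makes $x_{i+1}$ equal to $x_{i+2}$. So the blocks have length $\le2$, and those of length $2$ have $\sigma\ne0$ and give $3$-cycles. If there is such a block it makes $Z$ connected, and otherwise $Z$ is connected because $x$ is nonconstant. This is case (I).

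Suppose that $q$ lies over $\Dcal_\hyp$ but not over $\Dcal_\sg$. Then the orbit contains $x=e_i+e_{i+1}$, with $\delta_i$ in one of the disks. Any arc $\delta$ disjoint from $\delta_i$ has type $\sg$ relative to $x$, because a mapping class takes $(\delta_i,\delta)$ to $(\delta_1,\delta_3)$. So no disk contains two of the ten points of $D\ssm\delta_i$. All blocks of $x$ have $\sigma=0$, so the monodromy around $p_j$ is $s\mapsto(-1)^{m_j}s$. This is case (II).

Conversely, once its sheets are labeled, $Z$ determines the value of $\sigma$ on every block. In case (I) the blocks of length $2$ have $\sigma\ne0$. So Lemma \ref{lemma:key} shows that the orbit is determined, and all arcs in the disks have type $\ram$.

In case (II), give the trivial sheet the label $0$. Then all blocks have $\sigma=0$, so $x$ is supported on the block at $p$. That block is $\pm(1,1)$ or a nonconstant triple with $\sigma=0$, and Lemma \ref{lemma:key} again shows that the orbit is determined. If two adjacent entries of the block are equal, then all other entries of $x$ vanish. So type $\sg$ does not occur. The block $(1,1)$ shows type $\hyp$ only, and the block $(1,1,0)$ shows both $\hyp$ and $\ram$.
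\end{proof}

\begin{theorem}\label{thm:iso}
The Hodge point of the discriminant defines an isomorphism
\[
\Mcal_4(g^1_3)\cong\BB_{\G_\ell}\ssm\Dcal_\sg ,
\]
where $\BB_{\G_\ell}\to\BB_\G$ has degree $\frac12(3^{10}-1)$. It takes the universal hyperelliptic curve (the pairs $(X,z_0+g^1_2)$) onto $\Dcal_\hyp\ssm\Dcal_\sg$, and the locus where $P$ has a member of the form $3z$ onto $\Dcal_\ram\ssm\Dcal_\sg$. In particular, $\Mcal_4(g^1_3)$ acquires an incomplete complex hyperbolic metric for which these two divisors are totally geodesic.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma:pencils} the discriminant is a morphism $M\to U$ with finite fibers. As $M$ and $U$ have pure dimension $12$, the preimage of $U^\circ$ is dense in $M$. On this preimage the discriminant lifts tautologically to $\tilde U^\circ$. Since $M$ is normal and $\tilde U\to U$ is finite, the lift extends to a $\PGL_2$-equivariant morphism $\Phi\colon M\to\tilde U$.

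Near a given point of $M$, the incidence curves form a family of unramified covers of the complement of the disks, and such a family is locally constant. So $\Phi$ preserves shadows. By Lemmas \ref{lemma:pencils} and \ref{lemma:points}, $\Phi$ is then a bijection onto the complement of the preimage of $\Dcal_\sg$. As $\tilde U$ is normal, it is an isomorphism onto that complement by Zariski's main theorem. Now divide by $\PGL_2$ and use \eqref{eq:hurwitz}. The two divisors are identified by the last sentence of Lemma \ref{lemma:points}.
\end{proof}

\subsection*{The thetanull locus}
Let $\Mcal_4(g^1_3)^0$ be the closure of the locus where $P$ is a theta characteristic without base point. It is classical that this is a divisor, and that such a curve $X$ is cut out on a quadric cone by a cubic that misses the vertex, with $P$ given by the ruling (see \cite[\S2]{vakil}). In other words, $X\to\PP^1$ has an equation
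\[
w^3-3f(t)w+2g(t)=0,
\]
with $f$ and $g$ binary forms of degrees $4$ and $6$. A general pair $(f,g)$ occurs, so $\Mcal_4(g^1_3)^0$ is irreducible. The discriminant is $108(f^3-g^2)$, which is in general reduced, as the example $t^{12}-1$ shows.

\begin{theorem}\label{thm:theta}
There is a vector $\eps\in L$ with $h(\eps,\eps)=-6$, whose image in $V$ spans $\ell$, such that Theorem \ref{thm:iso} identifies $\Mcal_4(g^1_3)^0$ with $\Dcal_\eps\ssm\Dcal_\sg$, where $\Dcal_\eps\subset\BB_{\G_\ell}$ is the image of the hyperball of $\eps$. So the thetanull locus is totally geodesic as well.
\end{theorem}
\begin{proof}
Let $f^3-g^2$ be reduced and choose a marking under which $X$ becomes $r_\ell$. The curve $C\colon y^6=f^3-g^2$ maps $\mmu_6$-equivariantly to the elliptic curve $A\colon\xi^3-\eta^2=1$ by
\[
j(t,y)=(f/y^2,\ g/y^3).
\]
On orbit spaces $j$ induces $f^3/(f^3-g^2)$. As $f$ and $g$ are coprime, $j$ has degree $12$. The $\Ecal$-module $H^1(A;\ZZ)$ has a generator $e$ with $e\cdot\tau e=\pm1$, so $\eps:=j^*e\in L$ has norm $\pm6$.

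Put $\omega=dt/y$ and $\phi=j^*(d\xi/\eta)$. Then $\omega\wedge\phi=0$. Also $\int_C\omega\wedge\bar\phi=0$, because $\tau$ multiplies both $\omega$ and $\bar\phi$ by $\tau$. Hence the Hodge point is perpendicular to $\eps$, and so $h(\eps,\eps)=-6$.

The substitution $w=yz$ shows that the pull-back $\Sigma_\ell$ of $X$ to $C$ is also the pull-back of the cover $z^3-3\xi z+2\eta=0$ of $A$. This cover has constant discriminant, so it is given by a class in $H^1(A\ssm\{\infty\};\FF_3)=H^1(A;\FF_3)$. Thus $\ell$, viewed in $\theta L/3L$, is spanned by $\lambda\eps$ for some $\lambda\in\Ecal$. Norms on $\theta L$ are divisible by $9$, so $\eps\notin\theta L$. It follows that $\lambda\equiv\pm\theta\pmod 3$, which means that the image of $\eps$ in $V$ spans $\ell$.

So a dense open subset of $\Mcal_4(g^1_3)^0$ lies in the union of the countably many irreducible divisors $\Dcal_\eps$ given by such vectors. Being itself an irreducible divisor in $\BB_{\G_\ell}\ssm\Dcal_\sg$, the thetanull locus equals $\Dcal_\eps\ssm\Dcal_\sg$ for one of them.
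\end{proof}

\begin{remark}
Our statements differ in form from those of \cite{Loo} at three points. First, Theorem \ref{thm:iso} is about coarse moduli spaces, and it has to be: a general pointed hyperelliptic curve has no automorphisms, whereas a mirror of type $\hyp$ is fixed pointwise by an element of order three of $\G_\ell$. Second, in the statement of \cite[Prop.~2.8]{Loo} the labels $\ram$ and $\sg$ are interchanged; the proof given there agrees with Proposition \ref{prop:types}. Third, the divisor $\Dcal^0$ of \cite[Thm.~2.10]{Loo} is defined in $\BB_\G$, where it is the image of $\Dcal_\eps$. Its full preimage in $\BB_{\G_\ell}$ is reducible, since by Theorem \ref{thm:level} the $\G$-translates of $\eps$ give all lines in $V$. Theorem \ref{thm:theta} says which component is the thetanull locus.
\end{remark}

\end{document}
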